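\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[Smith normal forms for differential posets]{A short proof of Shah's theorem on Smith normal forms for differential posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shah's theorem on the Miller--Reiner conjecture for differential posets, by reducing its induction step to a choice of generators in a finite abelian group.
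\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an integer $r\geq 1$. An \emph{$r$-differential poset} is a poset $P$ subject to the following axioms.
\begin{enumerate}
\item[(D1)] $P$ is locally finite and graded, with a least element and with finitely many elements of each rank.
\item[(D2)] Any two distinct elements have as many common upper covers as common lower covers.
\item[(D3)] Every element has $r$ more upper covers than lower covers.
\end{enumerate}
Write $P_n$ for the set of elements of rank $n$, and put $p_n=|P_n|$ and $\Delta p_n=p_n-p_{n-1}$, with $p_n=0$ for $n<0$. The \emph{up} and \emph{down} maps
\[
U_n:\ZZ P_n\to \ZZ P_{n+1},\qquad D_n:\ZZ P_n\to\ZZ P_{n-1}
\]
send an element to the sum of its upper covers and of its lower covers, respectively. The matrices of $U_n$ and $D_{n+1}$ are transposes of one another. With the abbreviations $DU_n=D_{n+1}U_n$ and $UD_n=U_{n-1}D_n$, the axioms give
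\begin{equation}\label{weyl}
DU_n=UD_n+rI .
\end{equation}
Standard examples are the powers $\mathbf Y^r$ of Young's lattice and the Fibonacci posets $Z(r)$.

These posets were introduced by Stanley \cite{Stanley88}, and the behavior of $U$ and $D$ over the integers was taken up by Miller and Reiner \cite{MR}. A square matrix over $\ZZ[x]$ has a \emph{Smith normal form} if multiplication on the two sides by invertible matrices over $\ZZ[x]$ can make it diagonal, with each diagonal entry dividing the next. Since $\ZZ[x]$ is not a principal ideal domain, this is a real restriction.

\begin{conjecture}[{Miller--Reiner \cite[Conjecture 1.1]{MR}}]\label{conj}
The matrices $DU_n+xI$, $n\geq0$, have Smith normal forms over $\ZZ[x]$.
\end{conjecture}

The case of $Z(r)$ is proved in \cite{MR}, and that of $\mathbf Y$ is due to Cai and Stanley \cite{CS}. Stanley's survey \cite{survey} reports a proof for $\mathbf Y^r$ by Nie. Shah \cite{Shah} obtained a general theorem covering all of these: the conjecture holds when the down maps are surjective, the rank differences satisfy a growth condition from some rank on, and the conjecture holds up to that rank. Nazir and Shah \cite{NS} have recently announced counterexamples to the unrestricted conjecture.

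In this paper we give a short proof of Shah's theorem, stated below as Theorem \ref{main}. From \cite{Shah} we keep the language of integral canonical forms and the plan of passing from $DU_n$ to $UD_{n+1}$ by lifting cyclic generators. The difference lies in the lifting. Shah lifts generators along $D$, shows that the lifts span a direct sum, and then corrects them by a Hermite normal form reduction that also alters the decomposition being lifted. A second lifting theorem is needed for the eigenvalue $1$. We instead fix the decomposition, embed it by $U$, and choose a basis of a complement. The only requirement on this basis is that it map to prescribed generators of the finite group $\coker(DU_n)$, and Euclid's algorithm produces such a basis. The direct sum property is then automatic, and one lifting theorem serves for all $r$. It also covers a boundary case for $r=1$ that the argument in \cite{Shah} appears to omit (Remark \ref{boundary}).

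The proof occupies \S\ref{lifting} and \S\ref{mainsec}. Besides elementary algebra, it uses only Stanley's computation of the eigenvalues of $DU_n$. In \S\ref{apps} we combine the theorem with a result of \cite{NS} to show that surjectivity of the down maps is by itself sufficient for Conjecture \ref{conj}.

\section{Recollections}

The spectrum of $DU_n$ depends only on $r$ and the rank sizes.

\begin{theorem}[{Stanley \cite[\S4]{Stanley88}}]\label{stanley}
The numbers $\Delta p_s$ are non-negative, and $DU_n$ is diagonalizable over $\QQ$ with characteristic polynomial $\prod_{s=0}^n\bigl(x-r(n-s+1)\bigr)^{\Delta p_s}$.
\end{theorem}

In particular $DU_n$ is injective, and hence so is $U_n$. We list invariant factors with the largest first, and continue the list with $1$'s. The $i$-th invariant factor of a diagonalizable operator has a simple root at each eigenvalue of multiplicity at least $i$, and no other roots. For $DU_n$ over $\QQ$ it is therefore
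\begin{equation}\label{factors}
a_{n,i}(x)=\prod_{\substack{0\leq s\leq n\\ \Delta p_s\geq i}}\bigl(x-r(n-s+1)\bigr),\qquad i\geq1 .
\end{equation}

\section{Integral canonical forms}

Let $A$ be an endomorphism of a free abelian group $M$ of finite rank. We regard $M$ as a $\ZZ[x]$-module with $x$ acting by $A$.

\begin{definition}[{\cite[\S3]{Shah}}]
The map $A$ has \emph{integral canonical form} if its matrix in some $\ZZ$-basis of $M$ is its rational canonical form.
\end{definition}

Call $a_1,a_2,\ldots\in\ZZ[x]$ a \emph{chain} if the $a_i$ are monic, $a_{i+1}\mid a_i$ for all $i$, and $a_i=1$ for large $i$. The companion matrix of a monic polynomial $a$ represents multiplication by $x$ on $\ZZ[x]/(a)$. So $A$ has integral canonical form exactly when
\begin{equation}\label{decomp}
M\cong\bigoplus_{i\geq1}\ZZ[x]/(a_i)
\end{equation}
for some chain, and the $a_i$ are then the invariant factors of $A$ over $\QQ$. The property passes from $A$ to $A+rI$, whose chain is $a_i(x-r)$.

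The following standard observation is needed only to translate the main theorem into the language of Conjecture \ref{conj}. Its converse also holds \cite[\S3]{Shah}.

\begin{lemma}\label{snf}
If $A$ has integral canonical form, then $A+xI$ has a Smith normal form over $\ZZ[x]$.
\end{lemma}

\begin{proof}
After a change of basis, $xI-A$ is block diagonal with blocks $xI-C$, where $C$ is the companion matrix of some $a_i$. In such a block, add $x^{j-1}$ times row $j$ to the first row for each $j\geq2$. The first row becomes $(0,\ldots,0,a_i)$, and the $-1$'s on the subdiagonal serve as pivots to reduce the block to $\diag(1,\ldots,1,a_i)$. Reordering the diagonal gives a Smith normal form for $xI-A$. Now replace $x$ by $-x$ and change the sign.
\end{proof}

\section{Lifting canonical forms}\label{lifting}

\subsection{Generators of abelian groups}
The next lemma is a known case of the classification of generating tuples of abelian groups up to Nielsen equivalence, due to Neumann and Neumann \cite{NN}, Diaconis and Graham \cite{DG} and Oancea \cite{Oancea}; see \cite{Guyot} for the history. We prove it directly. The numbers $1,2,3,4,6$ occur because the only units modulo any of them are $\pm1$.

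\begin{lemma}\label{nielsen}
Let $d\geq1$ and let $G=\ZZ/c_1\oplus\cdots\oplus\ZZ/c_d$, with standard generators $e_1,\ldots,e_d$, where $c_d\mid\cdots\mid c_1$ and $|c_d|\in\{1,2,3,4,6\}$. If $F$ is free abelian of rank $d$ and $f:F\to G$ is a surjective homomorphism, then $F$ has a basis $w_1,\ldots,w_d$ with $f(w_i)=e_i$ for all $i$.
\end{lemma}

\begin{proof}
We use induction on $d$. If $d=1$, the only generators of $G$ are $\pm e_1$, and the claim follows.

Let $d\geq2$. Write $G=\ZZ/c_1\oplus G'$, and let $f_1:F\to\ZZ/c_1$ be the first coordinate of $f$. By Euclid's algorithm, $F$ has a basis on which $f_1$ takes the values $(u,0,\ldots,0)$, and $u$ is a unit because $f_1$ is onto. Two elementary changes of basis turn these values into $(u,1,0,\ldots,0)$ and then into $(0,1,0,\ldots,0)$. Hence
\[
F=\ZZ w\oplus F',\qquad f_1(w)=1,\qquad f(F')\subseteq G'.
\]
In fact $f(F')=G'$. Indeed, if $f(kw+w')\in G'$ with $k\in\ZZ$ and $w'\in F'$, then $c_1\mid k$, so $f(kw)=0$ because $c_1G=0$. By induction, $F'$ has a basis $w_2,\ldots,w_d$ with $f(w_i)=e_i$. Finally $f(w)-e_1$ lies in $G'$, so it equals $f(w'')$ for some $w''\in F'$. Take $w_1=w-w''$.
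\end{proof}

\subsection{Division by $x$}
We now recover a module $N$ from its submodule $xN$, by dividing the generators of $xN$ by $x$.

\begin{theorem}\label{lift}
Let $N$ be a $\ZZ[x]$-module such that $N/xN$ is free abelian of rank $d$ and $xN\cong\bigoplus_{i\geq1}\ZZ[x]/(a_i)$ for a chain $a_1,a_2,\ldots$.
\begin{enumerate}
\item[(a)] We have $a_i(0)=\pm1$ for all $i>d$.
\item[(b)] If $d\geq1$ and $|a_d(0)|\in\{1,2,3,4,6\}$, then $N$ has a decomposition \eqref{decomp} with the chain $xa_1,\ldots,xa_d,a_{d+1},a_{d+2},\ldots$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $M=xN=\bigoplus_i\ZZ[x]v_i$, where $v_i$ has annihilator $(a_i)$; thus $v_i=0$ when $a_i=1$. Since $N/M$ is free, $N=F\oplus M$ as abelian groups, with $F\cong\ZZ^d$. Multiplying by $x$ gives $M=xF+xM$. So the homomorphism
\[
f:F\longrightarrow M/xM=\bigoplus_{i\geq1}\ZZ/a_i(0),\qquad w\longmapsto xw+xM,
\]
is surjective. The standard generators of the target are the classes of the $v_i$.

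(a) If a prime $q$ divided $a_i(0)$, it would divide $a_1(0),\ldots,a_i(0)$, and $\ZZ^d$ would map onto $(\ZZ/q)^i$. This forces $i\leq d$.

(b) By (a), the summands of $M/xM$ with $i>d$ vanish. Lemma \ref{nielsen} therefore gives a basis $w_1,\ldots,w_d$ of $F$ with $xw_i=v_i+xy_i$ for some $y_i\in M$. Replace $w_i$ by $w_i-y_i$. The new elements still form a basis modulo $M$, and now $xw_i=v_i$. As abelian groups,
\[
N=\bigoplus_{i\leq d}\bigl(\ZZ w_i\oplus\ZZ[x]v_i\bigr)\ \oplus\ \bigoplus_{i>d}\ZZ[x]v_i .
\]
For $i\leq d$, $c\in\ZZ$ and $g\in\ZZ[x]$ we have $(c+xg)w_i=cw_i+gv_i$, which vanishes exactly when $c=0$ and $a_i\mid g$. Hence $\ZZ w_i\oplus\ZZ[x]v_i$ is the submodule $\ZZ[x]w_i\cong\ZZ[x]/(xa_i)$.
\end{proof}

\section{The main theorem}\label{mainsec}

Let $P$ be an $r$-differential poset. Put $\delta=1$ if $r=1$, and $\delta=0$ otherwise. The following lemma and part (a) of the proposition after it also appear in \cite[\S5]{Shah}.

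\begin{lemma}\label{dual}
The map $D_{n+1}$ is surjective if and only if $\coker(U_n)$ is free abelian.
\end{lemma}

\begin{proof}
The map $D_{n+1}$ is surjective exactly when it has a right inverse. By transposition, this says that $U_n$ has a left inverse. Since $U_n$ is injective, that is equivalent to its cokernel being free.
\end{proof}

\begin{proposition}\label{step}
Assume that $DU_n$ has integral canonical form and that $D_{n+1}$ is surjective. Put $d=\Delta p_{n+1}$.
\begin{enumerate}
\item[(a)] We have $\Delta p_s\leq d$ for $0\leq s\leq n-\delta$.
\item[(b)] If $d\geq1$ and $|a_{n,d}(0)|\in\{1,2,3,4,6\}$, then $DU_{n+1}$ has integral canonical form.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ act on $N=\ZZ P_{n+1}$ by $UD_{n+1}$. Since $D_{n+1}$ is onto, $xN$ is the image of $U_n$. So $N/xN$ is free of rank $d$, by Lemma \ref{dual}. The injection $U_n$ satisfies $UD_{n+1}\circ U_n=U_n\circ DU_n$, and hence $xN\cong\bigoplus_i\ZZ[x]/(a_{n,i})$. Thus Theorem \ref{lift} applies to $N$.

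If $0\leq s\leq n$ and $\Delta p_s>d$, then by \eqref{factors} the integer $r(n-s+1)$ divides $a_{n,d+1}(0)=\pm1$. This means that $r=1$ and $s=n$, which proves (a). In the situation of (b), Theorem \ref{lift} shows that $UD_{n+1}$ has integral canonical form. By \eqref{weyl}, so does $DU_{n+1}$.
\end{proof}

\begin{theorem}[{Shah \cite[\S5]{Shah}}]\label{main}
Let $P$ be an $r$-differential poset and $m\geq0$ an integer. Assume that
\begin{itemize}
\item every down map of $P$ is surjective,
\item $\Delta p_n>\Delta p_{n-1-\delta}$ whenever $n>m$,
\item $DU_n$ has integral canonical form for $0\leq n\leq m$.
\end{itemize}
Then every $DU_n$ has integral canonical form. In particular, Conjecture \ref{conj} holds for $P$.
\end{theorem}

\begin{proof}
Suppose that $n\geq m$ and that $DU_0,\ldots,DU_n$ have integral canonical form. Put $d=\Delta p_{n+1}$. The second hypothesis gives $d>\Delta p_{n-\delta}\geq0$. Proposition \ref{step}(a), applied in rank $n-1-\delta$, gives
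\[
\Delta p_s\leq\Delta p_{n-\delta}<d\qquad\text{for }0\leq s\leq n-1-2\delta .
\]
(If that rank is negative, the range of $s$ is empty.) So an index $0\leq s\leq n$ can satisfy $\Delta p_s\geq d$ only if $r=1$ and $s\in\{n,n-2\}$. By \eqref{factors}, $a_{n,d}$ divides $(x-1)(x-3)$, and therefore $|a_{n,d}(0)|\in\{1,3\}$. Proposition \ref{step}(b) now shows that $DU_{n+1}$ has integral canonical form, which completes the induction. The last assertion follows from Lemma \ref{snf}.
\end{proof}

\begin{remark}\label{boundary}
The value $3$ does occur. Young's lattice satisfies the hypotheses with $m=2$, and has $(\Delta p_0,\ldots,\Delta p_3)=(1,0,1,1)$. At $n=2$ we get $d=1$ and $a_{2,1}=(x-1)(x-3)$. Both lifting theorems of \cite[\S4]{Shah} require $a_{n,d}(0)$ to be a unit, so they do not seem to cover the case $r=1$, $\Delta p_{n+1}=\Delta p_{n-2}$. Here that case needs no separate argument, because the units modulo $3$ are $\pm1$.
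\end{remark}

\section{Applications}\label{apps}

Shah \cite[\S5]{Shah} asked whether the growth condition in Theorem \ref{main} can be weakened. The second and third hypotheses can in fact both be dropped, thanks to the following result from a recent preprint. Nothing in the preceding sections depends on it.

\begin{theorem}[{Nazir--Shah \cite[Theorem 2.12 and \S3]{NS}}]\label{NSthm}
For every $r$-differential poset there is a power series $\Gamma(z)$, with non-negative real coefficients and constant term $1$, such that
\[
\sum_{n\geq0}p_nz^n=\frac{e^{rz/(1-z)}}{\sqrt{1-z^2}}\;\Gamma(z).
\]
\end{theorem}

For $r\geq2$, the inequality used below is already in \cite[Theorem 1.1]{NS}. For $r=1$ we adapt the computation given there.

\begin{theorem}\label{surj}
Conjecture \ref{conj} holds for every differential poset whose down maps are surjective.
\end{theorem}

\begin{proof}
The generating function of $\Delta p_n-\Delta p_{n-1-\delta}$ is $(1-z)(1-z^{1+\delta})\sum_np_nz^n$. By Theorem \ref{NSthm}, it equals
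\[
\exp\Bigl(\sum_{k\geq1}b_kz^k\Bigr)\Gamma(z),\qquad
b_k=\begin{cases}
r-2/k & r\geq2,\ k\text{ odd},\\
r-1/k & r\geq2,\ k\text{ even},\\
1-1/k & r=1,\ k\text{ odd},\\
1-2/k & r=1,\ k\text{ even}.
\end{cases}
\]
All $b_k$ are non-negative, so $\Delta p_n-\Delta p_{n-1-\delta}\geq b_n$ for $n\geq1$. Moreover $b_n>0$ for $n>m$, where $m=\max(3-r,0)$. This verifies the second hypothesis of Theorem \ref{main}.

For the third, the axioms show that each $DU_n$ with $n\leq m$ is either a $1\times1$ matrix or one of
\[
DU_1=\begin{pmatrix}3&1\\1&3\end{pmatrix}\quad(r=2),\qquad
DU_2=\begin{pmatrix}2&1\\1&2\end{pmatrix}\quad(r=1).
\]
In these two cases the first basis vector and its image form a basis of $\ZZ^2$, and in that basis the operator is a companion matrix.
\end{proof}

\begin{corollary}
Conjecture \ref{conj} holds for $\mathbf Y^r$ and $Z(r)$ for all $r\geq1$. It also holds for any product $P\times Q$ of differential posets in which one factor has surjective down maps.
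\end{corollary}

\begin{proof}
Miller and Reiner show that the up maps have free cokernels for $\mathbf Y$ and $Z(r)$ \cite[\S\S5--6]{MR}, and that a product has this property whenever one of its factors does \cite[Proposition 4.5]{MR}. Apply Lemma \ref{dual} and Theorem \ref{surj}.
\end{proof}

\begin{remark}
The corollary is proved in \cite[\S6]{Shah}, where the statement on products carries an additional hypothesis on the rank sizes of one factor.
\end{remark}

\end{document}
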